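\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
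\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lp}{loop}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\title{Genus one correspondence in every characteristic and with descendants,\\ and space curves up to genus $31$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that counts of smooth genus one curves in a toric variety of any dimension equal weighted counts of tropical curves, over an algebraically closed field of any characteristic and in the presence of descendant conditions. This extends the correspondence theorem of Cela and Koyama and answers one of their questions. The weights are explicit. In characteristic $p$ the well-spacedness condition involves the $p$-adic valuations of the slopes, and supersingular curves produce additional tropical curves. In higher genus, we show that Parker's tropical formula gives the actual number of complex space curves of degree $d$ and genus $g$ through $2d$ general points for all $d$ and all $g\le 31$. The bound $31$ is sharp.
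\end{abstract}

\tableofcontents

\section{Introduction}

A correspondence theorem replaces a count of curves in a toric variety by a weighted count of graphs in a real vector space. Mikhalkin \cite{Mik} proved one for surfaces in every genus, and Nishinou and Siebert \cite{NS} proved one for rational curves in every dimension. Beyond these cases one meets tropical curves whose deformation spaces are too large, and one has to decide which of them lift and in how many ways.

In genus one, the lifting problem was studied by Speyer \cite{Spe} and by Ranganathan, Santos-Parker and Wise \cite{RSW}. Cela and Koyama \cite{CK} found the multiplicities. They obtained a correspondence theorem over $\C$ for incidence conditions, with a $j$-invariant that is either free or fixed and general. Cela, Dawson and Markwig \cite{CDM} then allowed the domain to be fixed together with some of its markings. The extension to other classes on $\oM_{1,n}$, and to descendants in particular, is posed as a problem in \cite{CK}. We solve this problem, and we also remove the hypotheses on the ground field and on the $j$-invariant.

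\begin{mainthm}\label{thm:A}
Let $X$ be a complete toric variety over an algebraically closed field of any characteristic. Consider maps to $X$ from smooth genus one curves with prescribed contact orders, where the domain either varies or is an arbitrary fixed elliptic curve. Impose general incidence conditions, in the interior or on the boundary of $X$, together with any monomial in the $\psi$-classes and boundary divisors of $\oM_{1,n}$. The resulting algebraic count equals a count of tropical curves with explicit combinatorial multiplicities.
\end{mainthm}

The precise statement consists of Theorems \ref{thm:B} and \ref{thm:C}. No virtual class is involved. Solutions are counted with their scheme-theoretic multiplicities, which equal $1$ in characteristic zero. In characteristic $p$ both the answer and the set of contributing tropical curves can change; see \S\ref{sec:examples}. Our second result, Theorem \ref{thm:D}, is an enumerative correspondence for $\PP^3$ in higher genus.

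\begin{table}[h]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & Target & Genus & Field & Conditions on the domain\\
\midrule
\cite{Mik} & toric surfaces & all & $\C$ & none\\
\cite{NS} & toric & $0$ & $\C$ & none\\
\cite{CK} & toric & $1$ & $\C$ & none, or general $j$\\
\cite{CDM} & toric & $1$ & $\C$ & general pointed curve\\
\midrule
Theorem \ref{thm:A} & toric & $1$ & any characteristic & any $j$, descendants, boundary classes\\
Theorem \ref{thm:D} & $\PP^3$, through points & $\le 31$ & $\C$ & none\\
\bottomrule
\end{tabular}
\caption{Enumerative correspondence theorems.}
\end{table}

\subsection{Genus one maps}

Let $k$ be algebraically closed of characteristic $p\ge0$. Let $T$ be the dense torus of $X$, of dimension $r$, with character lattice $M$ and cocharacter lattice $N$. Fix $\delta_1,\dots,\delta_n\in N$ with sum zero. Markings with $\delta_i=0$ are called free, and we assume that the first marking is free.

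Let $\cW$ be the stack of tuples $(C,x_1,\dots,x_n,f)$, where $(C,x_1,\dots,x_n)\in\cM_{1,n}$ and $f\colon C\dashrightarrow T$ satisfies
\[
\operatorname{div}(f^*\chi^m)=\sum_i\langle m,\delta_i\rangle x_i\qquad\text{for all }m\in M.
\]
For an elliptic curve $E$ over $k$, let $\cW_E\subset\cW$ be the preimage of $B\Aut(E)\subset\cM_{1,1}$. Throughout, $\cV$ denotes either $\cW$ or $\cW_E$, and $D=\dim\cV$.

The contact orders enter through the abelian group
\[
\Lambda=\Big\{a\in\Z^n:\sum a_i=0\Big\}\Big/\big\{(\langle m,\delta_i\rangle)_i: m\in M\big\},\qquad R=\rk\Lambda .
\]
For $i\ne j$, the class $\alpha_{ij}\in\Lambda$ of $e_i-e_j$ is called a \emph{root}. A root always remembers its pair of indices. We have $D=R+r+1$ for $\cW$ and $D=R+r$ for $\cW_E$; see \S\ref{sec:valuations}.

If $m\in\delta_i^\perp$, then $f^*\chi^m$ is a unit at $x_i$. Its values define the evaluation map
\[
\ev\colon\cV\to\T:=\prod_i\Hom(\delta_i^\perp,\mathbb G_m).
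\]
The factor of a free marking is $T$. We write $N_\T$ for the cocharacter lattice of $\T$.

\subsection{Tropical genus one maps}

Let $\sC\in M^{\trop}_{1,n}$ be a stable tropical curve. Its \emph{core} is either a cycle or a vertex of genus one. There is a unique path from the core to each leg. We use the following functions on $M^{\trop}_{1,n}$:
\begin{itemize}
\item $\ell$ is the length of the core;
\item $d_i$ is the distance from the core to the vertex carrying leg $i$;
\item $d_{ij}$ is the length of the common part of the paths to legs $i\neq j$;
\item $b_{ij}$ is the distance between the points where these two paths leave the core.
\end{itemize}

A \emph{tropical map} is a continuous balanced map $h\colon\sC\to N_\R$ that is linear with integral slope on each edge and has slope $\delta_i$ on leg $i$. It is determined by $\sC$ up to translation. For $m\in\delta_i^\perp$ the function $m\circ h$ is constant on leg $i$, and these constants define $\ev(h)\in(N_\T)_\R$. In this way tropical maps are points of
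\[
\sP=M^{\trop}_{1,n}\times(N_\T)_\R .
\]
For $h\in\sP$, let $G_h\subset\R$ be the group generated by the edge lengths and by the coordinates of the second component. For a tropical map, the edge lengths and the coordinates of $h(x_1)$ suffice. The \emph{rank} of $h$ is the rank of $G_h$. A very general point of a $D$-dimensional rational cone has rank $D$, so weights on such cones can be specified at points of rank $D$. The lattice $N_\sigma$ of a cone $\sigma$ is defined by integrality of the edge lengths and of the second component.

\subsection{The correspondence theorem}

A rational piecewise linear function $\varphi$ on $M^{\trop}_{1,n}$ defines a $\Q$-divisor $D_\varphi$ on a toroidal modification of $\oM_{1,n}$. Every boundary divisor has this form, and $D_\ell=\delta_{\mathrm{irr}}$. The usual expression of the $\psi$-classes by boundary divisors in genus one reads
\[
\psi_i=D_{d_i+\ell/12}.
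\]

Let $Z\subset\T$ be a closed subvariety of codimension $D-e$, and let $\varphi_1,\dots,\varphi_e$ be rational piecewise linear functions. For general $t\in\T$, put
\[
\mathsf N^{\mathrm{alg}}(Z;\varphi_1,\dots,\varphi_e)=\deg\Big(D_{\varphi_1}\cdots D_{\varphi_e}\cap\big[\,\overline{\ev^{-1}(tZ)}\,\big]\Big).
\]
The closure is taken in a toroidal compactification of $\cM_{1,n}\times\T$ on which the divisors are defined. The choice does not matter, by the projection formula. For $e=0$ this is the number of maps satisfying the incidence conditions, each counted with its length divided by the order of its automorphism group.

The tropical counterpart of $D_\varphi$ is a corner locus. Fix a fine enough subdivision of $\sP$ and a cone $\tau$ in it. A function is \emph{affine at $\tau$} if it is a rational combination of the following:
\begin{itemize}
\item the integral linear functions on $(N_\T)_\R$;
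\item $\ell$, provided $\ell>0$ in the relative interior of $\tau$;
\item $d_{ij}+\ell/12$, provided $d_{ij}>0$ there;
\item $b_{ij}$, provided $0<b_{ij}<\ell/2$ there.
\end{itemize}
Given weights $c$ on the cones of dimension $\dim\tau+1$, choose $\lambda$ affine at $\tau$ with $\lambda|_\tau=\varphi|_\tau$, and set
\begin{equation}\label{eq:corner}
(\varphi\cdot c)(\tau)=\sum_{\sigma\supset\tau}c(\sigma)\,(\varphi-\lambda)(u_{\sigma/\tau}).
\end{equation}
Here $u_{\sigma/\tau}$ is the generator of $N_\sigma/N_\tau$ pointing into $\sigma$. We will see that $\lambda$ exists, and that the products used below depend neither on $\lambda$ nor on the subdivision.

\begin{mainthm}[Correspondence theorem, Part I]\label{thm:B}
There is a finite weighted complex $W\subset\sP$ of $D$-dimensional rational cones, consisting of tropical maps and depending only on $\cV$, with the following property. Let $c=\varphi_1\cdots\varphi_e\cdot W$, and let $y\in(N_\T)_\R$ be generic. Then
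\[
\mathsf N^{\mathrm{alg}}(Z;\varphi_1,\dots,\varphi_e)=\sum_{\sigma,\tau}c(\sigma)\,m_Z(\tau)\,\big[N_\T:\ev(N_\sigma)+N_\tau\big].
\]
The sum is over cones $\sigma$ of dimension $D-e$ and maximal cones $\tau$ of $\trop(Z)$, of multiplicity $m_Z(\tau)$, such that $\ev(\sigma)$ meets $\tau+y$.
\end{mainthm}

Each nonzero term corresponds to one tropical map satisfying the translated tropical incidence conditions.

\begin{remark}
Over $\C$, the stack $\cW$ is the dense interior of the space of well-spaced maps of \cite{RSW}. Thus Theorem \ref{thm:B} computes the reduced descendant invariants asked for in \cite{CK}. In fact it covers every algebraic class on $\oM_{1,n}$. The even cohomology is spanned by classes of strata \cite{Pet}, and these become polynomials in the $D_\varphi$ after subdivision \cite{MPS}.
\end{remark}

\subsection{Weights of maximal cones}\label{sec:weights}

Let $h\colon\sC\to N_\R$ be a tropical map. Call a root $\alpha=\alpha_{ij}$ \emph{deep} if $d_{ij}>0$, and in that case call $d(\alpha)=d_{ij}$ its \emph{depth}. Call it \emph{shallow} if $d_{ij}=b_{ij}=0$. Let
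\[
\Lambda''\subseteq\Lambda'\subseteq\Lambda
\]
be the subgroups generated by the deep roots, and by the deep and shallow roots, respectively. When $\Lambda'/\Lambda''$ is finite and $B$ is an abelian group, set
\[
\nu(B)=\#\{\chi\in\Hom(\Lambda'/\Lambda'',B): \chi\text{ kills no shallow root}\}.
\]
This number depends only on the torsion subgroup of $B$. If the core is a cycle, let $\lp(h)$ be the index, in its saturation in $N$, of the lattice generated by the slopes of the cycle.

Define $\kappa\colon\Q\to(0,\infty]$ by $\kappa(0)=\infty$ and, for $c\ne0$,
\[
\kappa(c)=\begin{cases}
1&\text{if }p=0,\\
p^{2\ord_pc}&\text{if $\cV=\cW_E$ with $E$ supersingular},\\
p^{\ord_pc}&\text{otherwise}.
\end{cases}
\]
A \emph{flag} $\zeta$ is a half-edge or leg that is based at a vertex outside the core and points away from the core. Write $u_\zeta$ for its slope and $d(\zeta)$ for the distance from its base to the core.

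\begin{definition}\label{def:ws}
The map $h$ is \emph{$\kappa$-well-spaced} if the following holds for every $m\in M$ such that $m\circ h$ is constant on a neighborhood of the core. The minimum over all flags of
\[
\kappa(\langle m,u_\zeta\rangle)\,d(\zeta)
\]
is either infinite or attained at least three times.
\end{definition}

For $p=0$ this is the condition of \cite{RSW}. Call two depths equivalent if their ratio lies in $\kappa(\Q^\times)$. Choose deep roots $\beta_1,\dots,\beta_s$, one of least depth in each class. If $h$ is $\kappa$-well-spaced of rank $D$, then in cases (a) and (b) below they generate a subgroup of finite index in $\Lambda'$ (Lemma \ref{lem:rank}), and we set
\[
\iota(h)=\kappa\big([\Lambda':\langle\beta_1,\dots,\beta_s\rangle]\big).
\]

The next construction accounts for families whose $j$-invariant tends to a supersingular value.

\begin{construction}\label{con:ss}
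Suppose that $p>0$, that $\cV=\cW$, and that $h$ has rank $D$ and its core is a vertex. For $\epsilon>0$ consider the increasing bijection
\[
\Phi(d)=\min\{p^2d,\ pd+(p^2-p)\epsilon\}
\]
of $\R_{>0}$. Choose one deep root for each $\Phi^{\Z}$-orbit that contains a depth and does not contain $\epsilon$, and now let $\beta_1,\dots,\beta_s$ denote these roots. If they are not a basis of $\Lambda_\Q$, put $w_\epsilon(h)=0$.

Otherwise let $Q=\Lambda/\langle\beta_1,\dots,\beta_s\rangle$. For $\alpha=\sum c_i\beta_i$ in $\Lambda_\Q$, and for $x\in\Q_p/\Z_p$ of order $p^j>1$, put
\[
d^0(\alpha)=\min_{c_i\ne0}\Phi^{\ord_pc_i}\big(d(\beta_i)\big),\qquad d^1(x)=p^{2-2j}\epsilon ,
\]
with $d^0(0)=d^1(0)=\infty$. Let $\nu_\epsilon$ be the number of homomorphisms $\chi\colon Q\to\Q_p/\Z_p$ such that
\begin{equation}\label{eq:ssdepth}
d(\alpha)=\min\{d^0(\alpha),\,d^1(\chi(\alpha))\}\qquad\text{for every deep root }\alpha .
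\end{equation}
Let $G_\epsilon\subset\R$ be generated by $(p^2-p)\epsilon$, the $d(\beta_i)$ and the coordinates of $h(x_1)$. The rational span of these $D$ numbers contains $G_h$. Hence they are independent, and $G_\epsilon$ is commensurable with $G_h$. With $E_0$ any supersingular curve, put
\[
w_\epsilon(h)=\nu(E_0(k))\;\nu_\epsilon\;\kappa(|Q|)\;[G_\epsilon:G_h].
\]
\end{construction}

\begin{mainthm}[Correspondence theorem, Part II]\label{thm:C}
The weight $w(h)$ of $W$ at a tropical map $h$ of rank $D$ is as follows.
\begin{enumerate}
\item[(a)] If $\cV=\cW$, the core is a cycle, and $h$ is $\kappa$-well-spaced, then
\[
w(h)=\frac{\lp(h)\,\nu(k^\times)\,\iota(h)}{|\Aut\sC|}.
\]
\item[(b)] If $\cV=\cW_E$, the core is a vertex, and $h$ is $\kappa$-well-spaced, then
\[
w(h)=\frac{\nu(E(k))\,\iota(h)}{|\Aut E|}.
\]
\item[(c)] If $\cV=\cW$, the core is a vertex, and $p>0$, then
\[
w(h)=\frac{p-1}{24}\sum_{\epsilon>0}w_\epsilon(h),
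\]
and only finitely many terms are nonzero.
\end{enumerate}
In all other cases $w(h)=0$.
\end{mainthm}

The proof shows that the weights do not depend on the choice of the $\beta_i$. It also shows that, after finitely many choices of roots and characters, all depths are explicit piecewise linear functions of the $d(\beta_i)$ and $\epsilon$. The cones of $W$ can therefore be listed from the $\delta_i$.

For $p=0$ we have $\iota=1$, and (a) is the weight found in \cite{CK}, where $\nu(\C^\times)$ is written as a number of lattice points. Part (b) turns fixed-domain counts into counts of trees. It shows that $|\Aut E|\cdot\mathsf N^{\mathrm{alg}}$ depends on $E/k$ only through whether $E$ is supersingular.

\subsection{Examples in low dimension}\label{sec:examples}

\begin{example}
Let $l$ be an odd prime. Take $r=2$, two free markings, and contact orders $(1,0)$, $(1,l)$, $(-2,-l)$. We count maps from a fixed $E$ through two general points. One tropical map contributes. It is a tripod whose center has genus one, its lattice index is $l$, and $\Lambda/\Lambda''=\Z/l$. By Theorem \ref{thm:C}(b),
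\[
|\Aut E|\cdot\mathsf N^{\mathrm{alg}}=\begin{cases}
l(l^2-1)&\text{if }p\ne l,\\
l^2(l-1)&\text{if $p=l$ and $E$ is ordinary},\\
0&\text{if $p=l$ and $E$ is supersingular}.
\end{cases}
\]
\end{example}

\begin{example}
The curves in (c) are needed even without descendants. To keep the example small, we suppress the free marking and work modulo translation. Let
\[
M=\Big\{a\in\Z^{\Z/4}:\sum a_i=0,\ \sum ia_i\equiv0\bmod 4\Big\}\cong\Z^3,
\]
and let $\delta_0,\dots,\delta_3$ be the coordinate functions, so that $\Lambda=\Z/4$. Put $m_i=e_{i+1}-2e_{i+2}+e_{i+3}$, and prescribe the value of $F=\prod_i\chi^{m_i}(f(x_i))$. The rays on which $\trop(F)\ne0$ have the following primitive generators.
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
Tropical curve & $\trop(F)$ & $w$ for $p\ne2$ & $w$ for $p=2$\\
\midrule
four unit edges in a cycle, legs $0,1,2,3$ in order & $1$ & $1$ & $1$\\
two unit edges in a cycle, legs $\{0,2\}$ and $\{1,3\}$ & $-2$ & $1/2$ & $0$\\
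genus one vertex, $d_{02}=d_{13}=4$, other $d_{ij}=1$ & $-24$ & $0$ & $1/24$\\
\bottomrule
\end{tabular}
\end{center}
In the last entry $\epsilon=4$, $\nu_\epsilon=2$, $\kappa(|Q|)=4$ and $[G_\epsilon:G_h]=1/8$. The count is $1$ for either sign of the displacement. For $p=2$ and negative displacement it comes entirely from the supersingular ray.
\end{example}

\subsection{Space curves of higher genus}\label{sec:introP3}

Now let $k=\C$. Parker \cite[\S2]{Par} defines a series $\mathsf T_d(\lambda)$ as a finite weighted sum over tropical curves in $\R^3$. The curves have $d$ labeled ends along each ray of the fan of $\PP^3$, and $2d$ contracted ends mapping to generic points. A curve $\gamma$ contributes its evaluation index times $F_\gamma/|\Aut\gamma|$.

If $\gamma$ is not superabundant, then $F_\gamma$ is the lattice index of its cycle equations times a product over vertices. A marked vertex gives $\lambda$. Any other vertex gives $2\sin(a\lambda/2)/a$, where $a$ is the divisibility of the wedge product of two of its slopes. A finite combinatorial recursion reduces the superabundant curves to this case. We define $\mathsf N^{\trop}_{g,d}$ by
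\begin{equation}\label{eq:tropP3}
\frac{\mathsf T_d(\lambda)}{(d!)^4\lambda^{2d}}=\sum_{g\ge0}\mathsf N^{\trop}_{g,d}\,\big(2\sin(\lambda/2)\big)^{2g-2+4d}.
\end{equation}

\begin{mainthm}\label{thm:D}
Suppose that $g\le31$ or $d\le15$. Then the number of irreducible curves of degree $d$ and geometric genus $g$ through $2d$ general points of $\PP^3$ is finite and equals $\mathsf N^{\trop}_{g,d}$. For $(g,d)=(32,16)$ there are infinitely many such curves.
\end{mainthm}

Parker's theorem computes virtual invariants. Pandharipande \cite{Pan} related virtual and enumerative invariants of threefolds under transversality hypotheses, which he noted hold for $\PP^3$ in genus at most two. Our contribution to Theorem \ref{thm:D} is to establish the necessary transversality for point conditions, up to the first genus where finiteness fails.

We do not obtain a correspondence for arbitrary toric varieties in genus two or more. That problem remains open.

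\subsection{Strategy and comparisons with previous works}

The proof in \cite{CK} enumerates logarithmic maps in a logarithmically smooth moduli space. In characteristic $p$ the stack $\cV$ can be nonreduced, so we proceed differently. We write each weight as a sum over valuations, in the manner of the multiplicity formula of Sturmfels and Tevelev \cite{ST}. We then choose a basis of $\Lambda_\Q$ adapted to the tropical curve. It defines an isogeny onto a power of the universal elliptic curve, on which the valuations become monomial. The weight is then the length of an explicit part of one fiber.

The use of Tate's uniformization for lifting goes back to Speyer \cite{Spe}. The appearance of $p$-adic valuations of linear relations is akin to the Lindstr\"om valuation of \cite{BDP}. Formula \eqref{eq:corner} is the corner locus of Allermann and Rau \cite{AR}. Its use on toroidal spaces and for $\psi$-classes follows ideas of \cite{Gro,CGM,CG}. Descendant correspondences without superabundant curves are due to Mandel and Ruddat \cite{MR}, and Tyomkin \cite{Tyo} treated rational curves in arbitrary characteristic. As in \cite{CK}, incidence conditions are handled by the fan displacement rule \cite{FS}.

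\subsection{Conventions}

Chow groups have rational coefficients. Degrees on stacks are computed on coarse spaces, dividing by the orders of generic stabilizers. Automorphisms of $E$ fix the origin. Reversing a loop counts as an automorphism of a tropical curve. For commensurable groups we write $[G:G']=[G:G\cap G']/[G':G\cap G']$. Valuations are real valued and trivial on $k$. The value group of $v$ is $G_v$, and the rank of $v$ means $\dim_\Q(G_v\otimes\Q)$.

\section{Cones, divisors and valuations}

\subsection{Subdivisions and divisors}

Subdivisions $\Sigma$ of $\sP$ are finite, rational and simplicial. We require $\Sigma$ to refine the product of a complete fan with the second barycentric subdivision of $M_{1,n}^{\trop}$. Then cones embed in $\sP$ and are determined by their rays. We also require the $b_{ij}$, and all other piecewise linear functions under discussion, to be linear on cones.

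Such a $\Sigma$ defines a toroidal compactification $\cX$ of $\cM_{1,n}\times\T$; see \cite{ACP} for the toroidal structure of $\oM_{1,n}$. It has strata $O_\sigma$ with closures $V_\sigma$. Near $O_\sigma$, the $\Q$-Cartier divisor $D_\varphi$ is given by a monomial in node-smoothing parameters and characters, whose exponent restricts to $\varphi$ on $\sigma$.

For a ray $\rho$ with primitive generator $u_\rho$, let $x_\rho$ be the piecewise linear function that equals $1$ at $u_\rho$ and vanishes on the other rays. Write $D_\rho=D_{x_\rho}$. Then $V_\sigma$ is the intersection of the supports of the $D_\rho$ with $\rho\subset\sigma$. Put $\mult(\sigma)=[N_\sigma:\sum_{\rho\subset\sigma}\Z u_\rho]$. For a cycle class $\xi$ on $\cX$ and a cone $\sigma$ of the same dimension, define
\[
c_\xi(\sigma)=\mult(\sigma)\,\deg\Big(\prod_{\rho\subset\sigma}D_\rho\cap\xi\Big).
\]

\begin{lemma}\label{lem:corner}
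Every rational linear function on a cone $\tau$ extends to a function that is affine at $\tau$. For any choice of such extensions, $\varphi\cdot c_\xi=c_{D_\varphi\cap\xi}$.
\end{lemma}

\begin{proof}
By stability, the distance from the core to any other vertex is some $d_{ij}$. The length of an edge of the cycle is $\ell$, $\ell/2$, $b_{ij}$ or $\ell-b_{ij}$, with $0<b_{ij}<\ell/2$. Since $\ell$ is either affine at $\tau$ or zero on $\tau$, the first claim follows.

Next we show that $D_\lambda$ has degree zero on every complete curve in $V_\tau$ when $\lambda$ is affine at $\tau$. We check the four kinds of generators.
\begin{itemize}
\item A linear function on $(N_\T)_\R$ gives a principal divisor.
\item The divisor $D_\ell$ is pulled back from $\oM_{1,1}$. If $\ell>0$ inside $\tau$, then $V_\tau$ maps to a point there.
\item The divisor $D_{d_{ij}+\ell/12}$ is the pullback of $\delta_{0,\{i,j\}}+\delta_{\mathrm{irr}}/12$ from $\oM_{1,\{i,j\}}$. If $d_{ij}>0$ inside $\tau$, then $V_\tau$ maps into $\delta_{0,\{i,j\}}\cong\oM_{1,1}$. The normal bundle of this curve has class $-\psi=-\delta_{\mathrm{irr}}/12$.
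\item The divisor $D_{b_{ij}}$ is pulled back from the blow-up of $\oM_{1,\{i,j\}}$ at the cycle of two rational curves. If $0<b_{ij}<\ell/2$ inside $\tau$, then $V_\tau$ maps to a zero-dimensional stratum of this blow-up.
\end{itemize}

We may therefore compute $c_{D_\varphi\cap\xi}(\tau)$ after replacing $\varphi$ by
\[
\varphi-\lambda=\sum_{\rho\not\subset\tau}(\varphi-\lambda)(u_\rho)\,x_\rho .
\]
Only rays $\rho$ that span a cone $\sigma$ with $\tau$ contribute. For these, $\mult(\tau)u_\rho\equiv\mult(\sigma)u_{\sigma/\tau}$ modulo $N_\tau$. This gives \eqref{eq:corner}.
\end{proof}

\subsection{Weights as sums over valuations}\label{sec:valuations}

If $\cV=\cW$, fix $L\ge3$ invertible in $k$. Let $\cE\to S$ be the universal curve over the connected modular curve of full level $L$, and put $a=|\mathrm{SL}_2(\Z/L)|$. If $\cV=\cW_E$, let $S=\Spec k$, $\cE=E$ and $a=|\Aut E|$.

By Abel's theorem in families \cite[Theorem 2.1.2]{KM}, a pointed curve admits a map $f$ exactly when $\phi(\alpha_{ij})=x_i-x_j$ defines a homomorphism on $\Lambda$. The map is then uniquely specified by an arbitrary value $f(x_1)\in T$. Hence $\cV$ is closed in $\cM_{1,n}\times\T$, and it has the finite \'etale cover
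\[
Y=\{\phi\in\Hom(\Lambda,\cE):\phi(\alpha_{ij})\ne0\text{ for all }i\ne j\}\times T
\]
of degree $a$. The group scheme $\Hom(\Lambda,\cE)$ is a product of $\cE^R$ with torsion subgroup schemes $\cE[m]$. So $Y$ is a local complete intersection, flat over $S$, of pure dimension $D=\dim S+R+r$. It may be empty or nonreduced.

A \emph{valuation on $Y$} is a valuation $v$ of the function field of an irreducible component. We write $m_v$ for the multiplicity of that component in $Y$. Stable reduction and the valuations of the evaluations give a point $\trop(v)\in\sP$. It is a tropical map by the slope formula \cite[Theorem 5.15]{BPR}. For $h\in\sP$ of rank $D$, define
\begin{equation}\label{eq:w}
w(h)=\frac1a\sum_{\trop(v)=h}m_v\,[G_v:G_h].
\end{equation}

\begin{lemma}\label{lem:stability}
Let $F/F'$ be a finite extension of function fields of transcendence degree $D$ over $k$. Let $F'\to K$ be an embedding into an algebraically closed valued field, inducing a valuation $v'$ of rank $D$. For each extension $v$ of $v'$ to $F$, the part of $\Spec(F\otimes_{F'}K)$ inducing $v$ has length $[G_v:G_{v'}]$.
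\end{lemma}

\begin{proof}
This length is the degree of the extension of henselizations. Equality holds in Abhyankar's inequality, so both residue fields are $k$ and both value groups are finitely generated. The generalized stability theorem \cite[Theorem 1.1]{Kuh} says that such a valued function field over a trivially valued field is defectless. The degree is therefore the ramification index.
\end{proof}

\begin{proposition}\label{prop:weights}
For every sufficiently fine $\Sigma$, all points $\trop(v)$ lie in cones of dimension at most $D$. The sum \eqref{eq:w} is finite, and
\[
c_{[\overline\cV]}(\sigma)=w(h)
\]
for every cone $\sigma$ of dimension $D$ and every $h\in\sigma$ of rank $D$.
\end{proposition}

\begin{proof}
Cover $\oM_{1,n}$ by finitely many \'etale charts on which the branches of the boundary have global equations. Over a chart, these equations and $\ev$ map the pullback of $Y$ to a torus. By \cite{BG}, the tropicalization of the image is a finite union of rational cones of dimension at most $D$. Every valuation extends to one centered on some chart. So all $\trop(v)$ lie in a finite union of such cones in $\sP$, and we choose $\Sigma$ having this union as a subcomplex.

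Every point of $\overline\cV\cap O_\sigma$ is the center of a valuation on $Y$, whose tropicalization lies in the relative interior of $\sigma$. Thus $\overline\cV$ misses $O_\sigma$ when $\dim\sigma>D$. For $\dim\sigma=D$, it follows that the complete set $\overline\cV\cap V_\sigma$ lies in $O_\sigma$. Now $O_\sigma$ is affine over a stratum of $\oM_{1,n}$, and these strata have affine coarse spaces. Hence $\overline\cV\cap V_\sigma$ is finite.

Fix a component of $Y$, with function field $F$. Let $\overline Y$ be the normalization in $F$ of the closure of its image in the coarse space of $\cX$. Let $\rho_1,\dots,\rho_D$ be the rays of $\sigma$, and choose $b>0$ such that the $bD_{\rho_i}$ define Cartier divisors on $\overline Y$. They meet in finitely many points. At such a point $z$, their local equations $t_1,\dots,t_D$ form a system of parameters. The henselization $\cO^h_{\overline Y,z}$ is therefore finite over $\cO^h_{\mathbb A^D,0}$, and the local intersection number is its rank.

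Embed $\cO^h_{\mathbb A^D,0}$ in the valuation ring of an algebraically closed valued field $K$, so that $t_i$ has value $b\,x_{\rho_i}(h)$. This is possible because these values are positive and rationally independent. The rank is $\dim_K(\cO^h_{\overline Y,z}\otimes K)$. This algebra is the part of $F\otimes_{k(t_1,\dots,t_D)}K$ whose points specialize to $z$. By Lemma \ref{lem:stability}, its dimension is
\[
\sum_v\Big[G_v:\sum_i\Z\, b\,x_{\rho_i}(h)\Big]=\frac{b^D}{\mult(\sigma)}\sum_v[G_v:G_h],
\]
where $v$ runs over the valuations of $F$ centered at $z$ with $\trop(v)=h$. The equality holds because evaluation at $h$ identifies the dual of $N_\sigma$ with $G_h$.

Every valuation of $F$ with $\trop(v)=h$ is centered at one of the points $z$. Summing over $z$ and over the components with their multiplicities, and dividing by $a$, gives the result.
\end{proof}

We define $W$ to be the complex of $D$-dimensional cones on which $w\ne0$, weighted by $w$.

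\section{Proof of the correspondence theorem, Part I}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\xi=D_{\varphi_1}\cdots D_{\varphi_e}\cap[\overline\cV]$. By Proposition \ref{prop:weights} and Lemma \ref{lem:corner}, we have $c=c_\xi$ for any choices of affine functions. The operation \eqref{eq:corner} also commutes with refinement. On a piece of an old wall the formula is unchanged. On a new wall inside a cone $\sigma$ it gives zero, since we may take $\lambda=\varphi$ on all of $\sigma$. We are thus free to refine $\Sigma$.

Choose a smooth projective fan $\Delta$ in $(N_\T)_\R$ in which $\trop(Z)$ and the images of all cones of $\Sigma$ are unions of cones. Intersect the cones of $\Sigma$ with the preimages of the cones of $\Delta$. Each resulting cone maps onto a cone of $\Delta$. Triangulate without adding rays, and call the result $\Sigma$ again. We obtain a morphism $\ev\colon\cX\to X_\Delta$, and every ray of $\Sigma$ maps to a ray of $\Delta$ or to zero.

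The closure $\overline Z\subset X_\Delta$ meets every orbit properly, and the Minkowski weight of its class is $\trop(Z)$ \cite[\S\S6.4, 6.7]{MS}. We apply the dimension statement in Kleiman's theorem \cite{Kle}, which holds in every characteristic, to each orbit. For general $t$, the preimage of $t\overline Z$ in $\overline\cV$ has dimension at most $e$. Its intersections with the boundary and with the preimage of $t\cdot\operatorname{Sing}Z$ have smaller dimension. At the remaining points $\cV$ is Cohen--Macaulay and $tZ$ is regularly embedded, so intersection multiplicities are lengths. Therefore
\[
\mathsf N^{\mathrm{alg}}(Z;\varphi_1,\dots,\varphi_e)=\deg\big([\overline Z]\cdot\ev_*\xi\big).
\]

Let $\tau'\in\Delta$ have dimension $D-e$. The toric divisor of a ray $\rho'\subset\tau'$ pulls back to $\sum_{\rho\mapsto\rho'}a_\rho D_\rho$, where $\ev(u_\rho)=a_\rho u_{\rho'}$. In the product of these pullbacks, the nonzero terms correspond to cones $\sigma$ mapping bijectively onto $\tau'$. For such a cone,
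\[
\prod_{\rho\subset\sigma}a_\rho=\mult(\sigma)\,[N_{\tau'}:\ev(N_\sigma)].
\]
So the Minkowski weight of $\ev_*\xi$ at $\tau'$ is $\sum_\sigma c(\sigma)[N_{\tau'}:\ev(N_\sigma)]$.

By the fan displacement rule \cite{FS}, $\deg([\overline Z]\cdot\ev_*\xi)$ is the sum of these weights multiplied by $m_Z(\tau)[N_\T:N_{\tau'}+N_\tau]$, over the pairs for which $\tau'$ meets $\tau+y$. For such a pair $N_{\tau'}\cap N_\tau=0$, so the two indices multiply to $[N_\T:\ev(N_\sigma)+N_\tau]$.
\end{proof}

\section{Tropical well-spaced maps in every characteristic}

We first restate Definition \ref{def:ws} in terms of $\Lambda$. Note that $\kappa$ is multiplicative, and that $\kappa(c+c')\ge\min\{\kappa(c),\kappa(c')\}$, with equality when $\kappa(c)\ne\kappa(c')$.

\begin{lemma}\label{lem:relations}
A tropical map is $\kappa$-well-spaced if and only if, for every nontrivial relation $\sum_{i<j}c_{ij}\alpha_{ij}=0$ in $\Lambda_\Q$ among deep roots, the minimum of $\kappa(c_{ij})d_{ij}$ is attained at least twice.
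\end{lemma}

\begin{proof}
For $a\in\Z^n$ and a half-edge $\zeta$ pointing away from the core, let $a(\zeta)$ be the sum of the $a_i$ over the legs beyond $\zeta$. If $a=(\langle m,\delta_i\rangle)_i$, then $a(\zeta)=\langle m,u_\zeta\rangle$ by balancing.

Suppose that a relation attains its minimum $\mu$ only once. After scaling, the $c_{ij}$ are integers and $a=\sum c_{ij}(e_i-e_j)$ comes from some $m\in M$. As the roots are deep, $a(\zeta)=0$ for every half-edge leaving the core. So $m\circ h$ is harmonic on the core, and therefore constant near it.

For a flag $\zeta$, the number $(e_i-e_j)(\zeta)$ is $0$ or $\pm1$. If it is nonzero, then $d(\zeta)\ge d_{ij}$, with equality exactly for the two flags at which the paths to $i$ and $j$ separate. It follows that $\kappa(a(\zeta))d(\zeta)$ equals $\mu$ for exactly two flags and exceeds $\mu$ for the others. Hence $h$ is not $\kappa$-well-spaced.

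Conversely, let $m$ violate Definition \ref{def:ws}, and put $a=(\langle m,\delta_i\rangle)_i$. Every vertex $V$ outside the core carries at least two flags. We can therefore select one flag $\zeta_V$ at each $V$ so that exactly one minimizing flag is not selected. Let $i(\zeta)$ be the leg reached by starting along $\zeta$ and then following selected flags. Since $a$ vanishes on the half-edges leaving the core, telescoping gives
\[
a=\sum_V\ \sum_{\zeta\ne\zeta_V\text{ at }V}a(\zeta)\,\big(e_{i(\zeta)}-e_{i(\zeta_V)}\big).
\]
The pairs of indices are distinct, and the pair belonging to $\zeta$ has depth $d(\zeta)$. This is a relation whose minimum is attained once.
\end{proof}

Suppose that the core is a cycle, and orient it. The positions at which the paths to the legs leave the cycle define a homomorphism
\[
\theta\colon\Lambda/\Lambda'\to\R/\ell\Z .
\]
It is well defined because, for $m\in M$, the corresponding divisor on the cycle is, up to sign, the divisor of $m\circ h$. The curve $\sC$ is determined by $\ell$, $\pm\theta$ and the $d_{ij}$. We have $|\Aut\sC|=2$ if $\theta=-\theta$, and $|\Aut\sC|=1$ otherwise.

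\begin{lemma}\label{lem:rank}
Let $h$ be $\kappa$-well-spaced, and let $\beta_1,\dots,\beta_s$ be as in the definition of $\iota(h)$. The rank of $h$ is at most $R+r+1$ if the core is a cycle, and at most $R+r$ otherwise. In case of equality the following hold.
\begin{enumerate}
\item[(i)] The $\beta_i$ form a basis of $\Lambda'_\Q$. A deep root $\alpha=\sum c_i\beta_i$ has depth $\min_i\kappa(c_i)d(\beta_i)$.
\item[(ii)] The group $G_h$ is the direct sum of the group $G_0$ generated by the edge lengths of the core and the free group on the $d(\beta_i)$ and the coordinates of $h(x_1)$.
\item[(iii)] If the core is a cycle, then $|\ker\theta|=\lp(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero rational $c_i$, the numbers $\kappa(c_i)d(\beta_i)$ are pairwise distinct. By Lemma \ref{lem:relations}, the $\beta_i$ are independent, so $s\le\rk\Lambda'$.

The lengths of the edges outside the core generate the same group as the depths, and every depth is an integer multiple of some $d(\beta_i)$. If the core is a cycle, then $G_0/\ell\Z$ is the image of $\theta$, so $\rk G_0\le1+\rk(\Lambda/\Lambda')$. The bounds follow. Equality forces (ii), the equality $s=\rk\Lambda'$, and the finiteness of $\ker\theta$. The formula in (i) is Lemma \ref{lem:relations} for the relation $\alpha-\sum c_i\beta_i=0$.

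For (iii), let $I$ be the set of oriented edges of the cycle, with lengths $\ell_e$ and slopes $u_e$. Principal divisors supported on the vertices of the cycle correspond bijectively to slope vectors in
\[
P=\Big\{(s_e)\in\Z^I:\sum s_e\ell_e=0\Big\}.
\]
Hence $\ker\theta$ is the quotient of $P$ by the image of $M\to\Z^I$, $m\mapsto(\langle m,u_e\rangle)_e$. This quotient is finite and $P$ is saturated in $\Z^I$. So $\ker\theta$ is the torsion subgroup of the cokernel of $M\to\Z^I$. By Smith normal form, it has the same order as the torsion subgroup of the cokernel of the transpose $\Z^I\to N$. That order is $\lp(h)$.
\end{proof}

\section{Proof of the correspondence theorem, Part II}

We fix a tropical map $h$ of rank $D$ and evaluate \eqref{eq:w}. Every valuation in that sum has rank $D$, and hence residue field $k$.

\subsection{Uniformization and necessary conditions}\label{sec:unif}

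Let $K\supset k$ be a complete algebraically closed valued field with maximal ideal $\mathfrak m$ and residue field $k$. Let $C$ be an elliptic curve over $K$. If $C$ has good reduction, let $C^1\subset C(K)$ be the kernel of reduction, and let $z$ be a formal parameter at the origin. Otherwise $C(K)=K^\times/q^\Z$, and we put $C^1=1+\mathfrak m$ and $z(u)=u-1$.

For $P\in C^1$ set $\dep(P)=v(z(P))\in(0,\infty]$. Then $\dep(P+P')\ge\min\{\dep P,\dep P'\}$, with equality if $\dep P\ne\dep P'$.

The tropical curve of a point $\phi\colon\Lambda\to C(K)$ of $Y$ has the following standard description; compare \cite{Spe}.
\begin{itemize}
\item In the case of good reduction the core is a vertex. Otherwise it is the oriented circle $\R/v(q)\Z$, and $\theta=v\circ\phi$.
\item A root $\alpha$ is deep if and only if $\phi(\alpha)\in C^1$. In that case $d(\alpha)=\dep\phi(\alpha)$.
\end{itemize}

Leave aside for now the case where $\cV=\cW$ and the reduction is supersingular. In all other cases, for $c\ne0$, the series $[c](z)$ of the formal group is $z^{\kappa(c)}$ times a unit. Thus $C^1$ is uniquely divisible, and
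\begin{equation}\label{eq:scale}
\dep(cP)=\kappa(c)\dep(P)\qquad\text{for }c\in\Q^\times .
\end{equation}
Applying $\phi$ to a relation among deep roots, we see from Lemma \ref{lem:relations} that the tropicalization is $\kappa$-well-spaced. If $\cV=\cW$ and the reduction is good, then its rank is at most $D-1$ by Lemma \ref{lem:rank}. If $\cV=\cW_E$, the core is always a vertex.

This proves the last sentence of Theorem \ref{thm:C}. It also shows that in case (c) only valuations centered at supersingular points of $S$ contribute.

\subsection{Reduction to one fiber of an isogeny}

Let $\beta_1,\dots,\beta_R\in\Lambda$ be a basis of $\Lambda_\Q$, and put $Q=\Lambda/\langle\beta_1,\dots,\beta_R\rangle$. Evaluation at the $\beta_i$ gives a torsor
\[
\Hom(\Lambda,\cE)\times T\longrightarrow Y':=\cE^R\times T
\]
under the finite flat group scheme $\Hom(Q,\cE)$. Over the geometric generic point of $S$, the identity component of this group scheme has length $\kappa(|Q|)$. Here we use that the generic elliptic curve is ordinary when $\cV=\cW$ and $p>0$.

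From now on $K=k((t^\R))$ is the field of Hahn series. Suppose that $y'\in Y'(K)$ induces a valuation $v'$ of rank $D$ on $k(Y')$. Every point of $Y$ over $y'$ has length $\kappa(|Q|)$ in its fiber. By Lemma \ref{lem:stability}, for any set $\mathcal S$ of valuations on $Y$ extending $v'$,
\begin{equation}\label{eq:fiber}
\sum_{v\in\mathcal S}m_v[G_v:G_h]=\kappa(|Q|)\,[G_{v'}:G_h]\cdot\#\{\text{points of $Y(K)$ over $y'$ inducing a valuation in }\mathcal S\}.
\end{equation}
In each case below we choose the $\beta_i$ so that $v'$ is monomial. The $T$-component of $y'$ is always $t^{h(x_1)}$. A point over $y'$ then tropicalizes to $h$ as soon as its tropical curve is $\sC$.

\subsection{Cycles}

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
The curve $S$ has $a/(2L)$ cusps. At each of them we identify the completed local field with $k((q^{1/L}))$, and $\cE$ with the Tate curve \cite[Chapter 10]{KM}. A valuation with $\trop(v)=h$ determines a cusp, and one of the $2/|\Aut\sC|$ homomorphisms $\pm\theta$. Fix a cusp and a sign, say $\theta$, and let $\mathcal S$ be the corresponding set of valuations.

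Complete $\beta_1,\dots,\beta_s$ by elements $\beta_{s+1},\dots,\beta_R$ such that
\[
\Lambda/\Lambda'=F\oplus\bigoplus_{i>s}\Z\beta_i,\qquad F\text{ finite}.
\]
Then $Q$ is an extension of $F$ by $\Lambda'/\langle\beta_1,\dots,\beta_s\rangle$. In particular, $\kappa(|Q|)=\kappa(|F|)\,\iota(h)$.

Let $\theta_i\in[0,\ell)$ represent $\theta(\beta_i)$. For $v\in\mathcal S$, let $u_i$ be the Tate parameter of $\phi(\beta_i)$ with valuation $\theta_i$. Tate's uniformization holds over every complete subfield containing $q$. So the completion of $k(Y')$ is topologically generated over $k$ by
\[
q^{1/L},\qquad u_i-1\ \ (i\le s),\qquad u_i\ \ (i>s),\qquad\text{a basis of characters of }T .
\]
Their values are $\ell/L$, the $d(\beta_i)$, the $\theta_i$ and the coordinates of $h(x_1)$. These are rationally independent by Lemma \ref{lem:rank}. The valuation is therefore monomial in these generators, and the functions on $Y'$ are expressed in them by Tate's series. Thus all $v\in\mathcal S$ restrict to the same valuation $v'$ of $k(Y')$, and $G_{v'}$ is generated by the listed values. Since $G_0/\ell\Z$ is the image of $\theta$, we get
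\[
[G_{v'}:G_h]=\frac{L}{|\theta(F)|}.
\]

Set $q^{1/L}=t^{\ell/L}$. Then
\[
K^\times/q^\Z=\R/\ell\Z\times k^\times\times(1+\mathfrak m).
\]
The valuation $v'$ is induced by the point $y'$ with $u_i=1+t^{d(\beta_i)}$ for $i\le s$ and $u_i=t^{\theta_i}$ for $i>s$. Write a homomorphism over $y'$ as $\phi=(\phi_1,\phi_2,\phi_3)$. We determine when it gives a valuation in $\mathcal S$.

First, we must have $\phi_1=\theta$. Second, $\phi_2$ is a character of $Q$, and it must kill all deep roots and no shallow root. There are $\nu(k^\times)$ choices for its restriction to $\Lambda'$, and each has $|F|/\kappa(|F|)$ extensions. Third, $\phi_3$ is unique, because $1+\mathfrak m$ is uniquely divisible. By \eqref{eq:scale} and Lemma \ref{lem:rank}(i), every deep root $\alpha=\sum c_i\beta_i$ satisfies
\[
\dep\phi_3(\alpha)=\min_i\kappa(c_i)d(\beta_i)=d(\alpha).
\]
So there is no further condition. The resulting homomorphisms kill no root, and hence lie in $Y$.

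By \eqref{eq:fiber} and Lemma \ref{lem:rank}(iii), the set $\mathcal S$ contributes
\[
\kappa(|F|)\iota(h)\cdot\frac L{|\theta(F)|}\cdot\nu(k^\times)\frac{|F|}{\kappa(|F|)}=L\,\lp(h)\,\nu(k^\times)\,\iota(h).
\]
Multiplying by $\frac1a\cdot\frac a{2L}\cdot\frac2{|\Aut\sC|}$ gives the formula.
\end{proof}

\subsection{A fixed elliptic curve}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
Here $\Lambda'=\Lambda$, $s=R$ and $\kappa(|Q|)=\iota(h)$. Choose a basis of $M$ that is positive on $h(x_1)$, and use it to embed $T$ in $\mathbb A^r$. A valuation with $\trop(v)=h$ is centered at the origin of $E^R\times\mathbb A^r$. It takes prescribed, rationally independent values on a regular system of parameters there. So its restriction to $k(Y')$ is the monomial valuation $v'$ with these values. By Lemma \ref{lem:rank}(ii), $G_{v'}=G_h$.

Take $y'$ with formal coordinates $t^{d(\beta_i)}$. We have $E(K)=E(k)\times E^1$. The second component of a homomorphism $\phi$ over $y'$ is unique, and it gives the correct depths exactly as in (a). The first component must kill all deep roots and no shallow root, which leaves $\nu(E(k))$ choices. Now apply \eqref{eq:fiber} and divide by $a=|\Aut E|$.
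\end{proof}

\subsection{Supersingular reduction}

\begin{proof}[Proof of Theorem \ref{thm:C}(c)]
We use two classical facts \cite[\S12.4]{KM}. By Igusa's theorem, the Hasse invariant $H$ is a local parameter at each supersingular point of $S$. By the Eichler--Deuring mass formula, there are $a(p-1)/24$ such points. Fix one of them, with fiber $E_0$. Let $\mathcal S$ be the set of valuations centered there with $\trop(v)=h$ and $v(H)=(p^2-p)\epsilon$. It suffices to prove that
\[
\sum_{v\in\mathcal S}m_v[G_v:G_h]=w_\epsilon(h).
\]
Finiteness of the sum over $\epsilon$ then follows from Proposition \ref{prop:weights}.

\emph{The formal group.} Near our point of $S$,
\[
[p](z)=Hz^p+a_2z^{2p}+\dots+a_pz^{p^2}+\cdots .
\]
Since $E_0$ has height two, $a_2,\dots,a_{p-1}$ are divisible by $H$, and $a_p$ is a unit. Let $C$ be the fiber of $\cE$ at a point with $v(H)=(p^2-p)\epsilon$, over a field as in \S\ref{sec:unif}. The Newton polygon of $[p](z)-z(P)$ gives the following.
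\begin{enumerate}
\item[(1)] If $0\neq P\in C^1$ and $\dep P\ne\epsilon$, then $\dep(pP)=\Phi(\dep P)$.
\item[(2)] Every nonzero $P\in C^1$ equals $pP'$ for some $P'\in C^1$ with $\dep P'=\Phi^{-1}(\dep P)$.
\item[(3)] A point of order $p^j>1$ has depth $p^{2-2j}\epsilon=\Phi^{1-j}(\epsilon)$.
\end{enumerate}
Integers prime to $p$ act bijectively on $C^1$ and preserve depth. As $C$ is ordinary and $E_0$ is supersingular,
\[
C(K)_{\mathrm{tors}}\cong E_0(k)_{\mathrm{tors}}\times\Q_p/\Z_p .
\]
The first projection is reduction, and the second factor lies in $C^1$.

\emph{The valuation $v'$.} Let $\beta_1,\dots,\beta_s$ be as in Construction \ref{con:ss}, and let $v\in\mathcal S$. By (1), nonzero integer multiples of the various $\phi(\beta_i)$ have finite and distinct depths. So the $\beta_i$ are independent. All depths lie in the rational span of $\epsilon$ and the $d(\beta_i)$. Therefore $D\le1+s+r$, which forces $s=R$. Thus $\mathcal S$ is empty unless the $\beta_i$ form a basis of $\Lambda_\Q$, in agreement with the definition of $w_\epsilon$.

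Assume that they form a basis. We argue as in (b), with $H$ as an additional parameter. All $v\in\mathcal S$ restrict to one monomial valuation $v'$ of $k(Y')$, and $G_{v'}=G_\epsilon$. It is induced by the point $y'$ given by $H=t^{(p^2-p)\epsilon}$ and by the points $P_i\in C^1$ with $z(P_i)=t^{d(\beta_i)}$.

\emph{The fiber.} Using (2) repeatedly, choose homomorphisms $g_i\colon\Q\to C^1$ with
\[
g_i(1)=P_i,\qquad\dep g_i(c)=\Phi^{\ord_pc}(d(\beta_i))\quad\text{for }c\ne0 .
\]
Define $\phi_0(\sum c_i\beta_i)=\sum g_i(c_i)$. The depths of the nonzero summands lie in different orbits, so $\dep\phi_0(\alpha)=d^0(\alpha)$.

Every homomorphism over $y'$ is uniquely of the form $\phi=\phi_0+\chi'+\chi$, with $\chi'\colon Q\to E_0(k)$ and $\chi\colon Q\to\Q_p/\Z_p$. Its deep roots are those of $h$ exactly when $\chi'$ is one of the homomorphisms counted by $\nu(E_0(k))$. Suppose this holds, and let $\alpha$ be deep. By (3), $\dep\chi(\alpha)=d^1(\chi(\alpha))$ is infinite or lies in the orbit of $\epsilon$. On the other hand, $d^0(\alpha)$ is infinite or lies outside that orbit. Hence
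\[
\dep\phi(\alpha)=\min\{d^0(\alpha),\,d^1(\chi(\alpha))\}.
\]
So $\phi$ lies in $Y$ and tropicalizes to $h$ exactly when \eqref{eq:ssdepth} holds. There are $\nu(E_0(k))\,\nu_\epsilon$ such points, and \eqref{eq:fiber} gives $w_\epsilon(h)$.
\end{proof}

This completes the proof of Theorem \ref{thm:C}, and with it that of Theorem \ref{thm:A}.

\section{Space curves up to genus $31$}

In this section $k=\C$. Let $\mathsf{GW}_{g,d}$ be the genus $g$, degree $d$ Gromov--Witten invariant of $\PP^3$ with $2d$ point insertions. We use two published results.

The first is Parker's correspondence formula for the absolute invariants of $\PP^3$ \cite{Par}. In the notation of \S\ref{sec:introP3}, it states that
\begin{equation}\label{eq:parker}
\sum_g\mathsf{GW}_{g,d}\,\lambda^{2g-2+4d}=\frac{\mathsf T_d(\lambda)}{(d!)^4\lambda^{2d}} .
\end{equation}

The second is \cite[Theorem 3]{Pan}. Let $C\subset\PP^3$ be a smooth curve of degree $d$ and genus $g'$ that is an unobstructed and transverse solution of the incidence problem. Then the stable maps of degree one onto $C$ contribute
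\begin{equation}\label{eq:pand}
\big(2\sin(\lambda/2)\big)^{2g'-2+4d}
\end{equation}
to the left side of \eqref{eq:parker}.

We must show that there are no other contributions in the stated range. The use of normal bundles to bound the number of general points on a curve is classical; see Perrin \cite{Per}.

\begin{lemma}\label{lem:genus}
An integral curve of degree $e\le15$ through $2e$ general points of $\PP^3$ has arithmetic genus $p_a<2e$.
\end{lemma}

\begin{proof}
For $e\le3$ we have $p_a\le1$. For $4\le e\le11$ the curve is not planar, and Castelnuovo's bound gives $p_a\le(e-2)^2/4<2e$.

For $12\le e\le15$ the curve lies on no cubic surface. Laudal's lemma \cite{GP} says that an integral curve of degree greater than $s^2+1$ lies on a surface of degree $s$ if its general plane section lies on a curve of degree $s$. So the Hilbert function $\eta$ of a general plane section satisfies $\eta(1)=3$, $\eta(2)=6$ and $\eta(3)=10$. By \cite[Chapter 3]{Har},
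\[
\eta(i+j)\ge\min\{e,\ \eta(i)+\eta(j)-1\},\qquad p_a\le\sum_{i\ge1}\big(e-\eta(i)\big).
\]
Thus $\eta(4)\ge12$ and $\eta(5)=e$, and $p_a\le4e-31<2e$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Assume $g'\le31$ or $e\le15$. Suppose that an integral curve of degree $e$ and geometric genus $g'$ passes through $n\ge2e$ general points. Then $n=2e$, and there are finitely many such curves. Their normalizations are immersions, and are unobstructed transverse solutions of the incidence problem. They are embeddings, except possibly when $g'=31$ and $e\ge16$.
\end{proposition}

\begin{proof}
Consider the space of degree $e$ maps from smooth curves of genus $g'$ that are birational onto their images. Let $B$ be an irreducible component with its reduced structure. Let $B_n$ parametrize a member of $B$ together with $n$ points of its domain, and suppose that $B_n\to(\PP^3)^n$ is dominant.

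Let $f\colon C\to\PP^3$ be a general member of $B$. Let $\cN$ be its normal sheaf, and let $\cN'$ be the quotient of $\cN$ by its torsion subsheaf, whose length we call $\tau$. By generic smoothness,
\begin{equation}\label{eq:surj}
H^0(\cN')\to\bigoplus_{i=1}^n\cN'|_{x_i}
\end{equation}
is surjective for general $x_1,\dots,x_n\in C$. A nonzero map from $\cN'$ to a line bundle $\mathcal L$ is surjective at general points. Therefore
\begin{equation}\label{eq:quot}
\Hom(\cN',\mathcal L)\ne0\quad\Longrightarrow\quad n\le h^0(\mathcal L).
\end{equation}

We have $n>g'$. This follows from Lemma \ref{lem:genus} if $e\le15$, and from $n\ge32$ otherwise. By \eqref{eq:quot} for $\mathcal L=\omega_C$ and Serre duality, $H^1(\cN')=0$. Since $\chi(\cN)=4e$, we get
\[
4e\le2n\le h^0(\cN')=4e-\tau .
\]
Hence $n=2e$, the map $f$ is an unobstructed immersion, and \eqref{eq:surj} is an isomorphism. In particular, $B_n\to(\PP^3)^n$ is generically finite. So all points of its general fiber are general in $B_n$, and it remains only to examine the injectivity of the general $f$.

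Suppose that the general $f$ identifies two points $y\ne y'$. After a generically \'etale base change, these points vary with $f$. Choose a nonzero covector $\xi$ at $f(y)$ that kills both tangent lines. The tangent space of $B$ is $H^0(\cN)$, and differentiating $f(y)=f(y')$ gives $\xi(s(y))=\xi(s(y'))$ for all $s\in H^0(\cN)$. Thus $H^0(\cN)\to\cN|_y\oplus\cN|_{y'}$ is not surjective, and $H^1(\cN(-y-y'))\ne0$.

By Serre duality and \eqref{eq:quot}, we get $n\le h^0(\omega_C(y+y'))=g'+1$. If $e\le15$, this contradicts $g'+1\le p_a<n$. If $e\ge16$, it forces $g'=31$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Assume $g\le31$ or $d\le15$. Consider a stable map of degree $d$ and genus at most $g$ through $2d$ general points. Let the components of its image have degrees $e_i$ and multiplicities $k_i$, so that $\sum k_ie_i=d$. Their geometric genera are at most $g$. By Proposition \ref{prop:rigid}, the $i$-th component contains at most $2e_i$ of the points. Hence all $k_i=1$, and the components partition the points into sets of size $2e_i$.

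Only finitely many curves are possible for each set. The group $\mathrm{PGL}_4$ moves the sets independently, and general translates of two curves in $\PP^3$ are disjoint. The components are therefore pairwise disjoint. As the image is connected, there is only one.

So the stable map has a single noncontracted component, which is the normalization of a curve as in Proposition \ref{prop:rigid}, of some genus $g'\le g$. If $g'<g$, that curve is smooth, and its contribution is \eqref{eq:pand}. If $g'=g$, the stable map is the normalization itself. It is an unobstructed transverse solution and contributes $1$ to $\mathsf{GW}_{g,d}$. Writing $\mathsf N^{\mathrm{alg}}_{g',d}$ for the number of curves, we obtain
\[
\sum_{g'\ge0}\mathsf{GW}_{g',d}\,\lambda^{2g'-2+4d}\equiv\sum_{g'\le g}\mathsf N^{\mathrm{alg}}_{g',d}\,\big(2\sin(\lambda/2)\big)^{2g'-2+4d}\pmod{\lambda^{2g+4d}} .
\]
Comparison with \eqref{eq:tropP3} and \eqref{eq:parker} gives $\mathsf N^{\mathrm{alg}}_{g,d}=\mathsf N^{\trop}_{g,d}$.

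Finally let $(g,d)=(32,16)$. On a smooth quartic surface, the system $|\cO(4)|$ has dimension $33$, and its members have degree $16$ and arithmetic genus $33$. By Bertini's theorem on the blow-up at a point, a general member singular at that point is irreducible and has one node as its only singularity. Letting the point vary gives a family of curves of geometric genus $32$ and of dimension $33-3+2=32$. Some member of it passes through $32$ general points of the surface.

Now $32$ general points of $\PP^3$ lie on a net of quartics, and they are general points on a general member of the net. So a general member of the net contains one of the required curves. Each of these curves is a complete intersection and lies on only a pencil of quartics. Hence there are infinitely many of them.
\end{proof}

\end{document}
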